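\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{^{(\mathrm e)}}
\newcommand{\h}{^{(\mathrm h)}}
\newcommand{\ul}{\underline}
\newcommand{\gc}{g_{\mathrm{cd}}}
\newcommand{\oee}{\omega_{\mathrm e}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\Qe}{Q_{\mathrm e}}
\newcommand{\QI}{Q_{\mathrm I}}
\newcommand{\rI}{r_{\mathrm I}}
\newcommand{\D}{\mathcal D}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\dd}{\mathsf d}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Transonic contact discontinuities in nozzles of arbitrary length]
{Stability of transonic contact discontinuities for two-dimensional steady Euler flows in nozzles of arbitrary length}
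\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study steady Euler flows in a two-dimensional nozzle of length $L$ in which a contact discontinuity separates a subsonic layer from a supersonic layer. Huang, Kuang, Wang and Xiang treated perturbations of a piecewise constant flow whose supersonic Mach number exceeds $\sqrt{1+L^2/4}$. We prove existence, local uniqueness and stability for every length, every supersonic Mach number, and every parallel shear flow of this type. The flow slope at the exit can be prescribed up to exactly one parameter, and the corner condition of the earlier work is necessary and sufficient for this parameter to vanish. We also determine the optimal range of H\"older exponents. Resonance between the two layers is excluded by a conservation law that pairs a linearized flow with its mirror image.
\end{abstract}

\maketitle

\section{Introduction}

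This paper deals with steady nozzle flows made of a subsonic and a supersonic layer that slide along each other. The gas obeys the two-dimensional full Euler system
\begin{equation}\label{euler}
\left\{\begin{aligned}
&\partial_x(\rho u)+\partial_y(\rho v)=0,\\
&\partial_x(\rho u^2+p)+\partial_y(\rho uv)=0,\\
&\partial_x(\rho uv)+\partial_y(\rho v^2+p)=0,\\
&\partial_x(\rho uB)+\partial_y(\rho vB)=0.
\end{aligned}\right.
\end{equation}
The unknown $U=(u,v,p,\rho)$ consists of the velocity, the pressure and the density. With $\gamma>1$, we write
\[
q=\sqrt{u^2+v^2},\quad B=\frac{q^2}2+\frac{\gamma p}{(\gamma-1)\rho},\quad p=e^S\rho^\gamma,\quad
c^2=\frac{\gamma p}\rho,\quad M=\frac qc,\quad \omega=\frac vu=\tan\theta .
\]
In a $C^1$ flow, the Bernoulli function $B$ and the entropy $S$ are constant on each streamline.

Contact discontinuities between two flows of the same type have been studied extensively. For two subsonic layers we refer to Bae \cite{Bae}, Chen--Huang--Wang--Xiang \cite{CHWX}, Weng--Zhang \cite{WZ} and Chen--Deng--You \cite{CDY}, and for two supersonic layers to \cite{HKWX1}. Less is known when the type changes across the interface. The linearized interaction of parallel subsonic and supersonic streams was analyzed by Tsien and Finston \cite{TF}. Nonlinear results exist for a supersonic stream next to a gas at rest \cite{CKY} and near the triple point of a Mach configuration \cite{Chen12}.

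The work closest to ours is that of Huang, Kuang, Wang and Xiang \cite{HKWX}. Their main theorem concerns perturbations of a piecewise constant transonic flow in $(0,L)\times(-1,1)$, and assumes that the supersonic Mach number satisfies
\begin{equation}\label{old}
\ul M\h>\sqrt{1+L^2/4}.
\end{equation}
Under \eqref{old}, a Mach wave sent out by the interface and reflected by the lower wall leaves the nozzle before it can return to the interface. We know of no later work that relaxes this restriction.

We improve that theorem in the following ways.
\begin{itemize}
\item Condition \eqref{old} is removed. There are no exceptional lengths or Mach numbers.
\item The background may be any shear flow with one subsonic and one supersonic layer, with vorticity and entropy gradient of any size. At the entrance, only necessary compatibility conditions are imposed.
\item We determine exactly which small exit data can be attained. In \cite{HKWX} the exit slope is subject to a corner condition that involves the unknown flow. We show that it is one scalar constraint on the data, and that this constraint is necessary and sufficient.
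\item The unspecified range $0<\alpha<\alpha_0$ of H\"older exponents is replaced by an explicit range, which is optimal for every background and every $L$.
\end{itemize}

When \eqref{old} fails, the supersonic layer imposes on the subsonic layer a boundary condition with delay, and the subsonic layer carries every returning wave back upstream. This feedback is neither small nor compact, and one could expect resonant lengths. We treat it in two steps. First, after multiplication by $e^{-\nu x}$ with $\nu$ large, the feedback becomes a contraction while the elliptic equation acquires only a lower order term. Hence the Fredholm alternative holds. Second, a conserved bilinear form, evaluated on a solution and its reflection under $x\mapsto L-x$, shows that the kernel is trivial for every $L$ (Lemma \ref{lem:kernel}).

Several tools come from earlier work. The boundary value problem, and the combination of Lagrangian coordinates, Riemann invariants and contraction in a weaker norm, follow \cite{HKWX}; see also \cite{Chen06}. Exit data with a free parameter are familiar from transonic shocks \cite{Chen05}. Quadratic conservation laws are a classical source of uniqueness theorems for equations of mixed type \cite{Mor}, and the function $Z$ in Section 4 is the canonical function of a Riemann--Hilbert problem \cite{Mus}. No result of \cite{HKWX} is used in the proofs.

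Section 2 states the problems and the theorems, and Section 3 transfers them to fixed rectangles. Section 4 treats the two layers separately, and Section 5 couples them. The main theorem is proved in Section 6, and the optimality of the exponent in Section 7.

\section{The Nozzle Problems and Main Results}

A \emph{background solution} is a flow $\ul U=(\ul u(y),0,\ul p,\ul\rho(y))$ in $(0,L)\times(-1,1)$ with the following properties. The pressure $\ul p>0$ is constant. The functions $\ul u,\ul\rho$ are positive and smooth on each of $[0,1]$ and $[-1,0]$, and may jump at $0$. The restriction $\ul U\e$ to $[0,1]$ has Mach number $\ul M\e<1$, and the restriction $\ul U\h$ to $[-1,0]$ has $\ul M\h>1$. We extend $\ul U\e$ and $\ul U\h$ smoothly to $[-2,2]$, keeping these inequalities.

The perturbed nozzle has walls $y=g_\pm(x)$. An unknown curve $y=\gc(x)$, with $\gc(0)=0$ and $g_-<\gc<g_+$, divides it into
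\[
\Omega\e=\{0<x<L,\ \gc<y<g_+\},\qquad \Omega\h=\{0<x<L,\ g_-<y<\gc\}.
\]
The corners of $\Omega\e$ are $O=(0,0)$, $\Pe=(L,\gc(L))$, $\Qe=(L,g_+(L))$ and $\QI=(0,g_+(0))$. We also put $O_-=(0,g_-(0))$. The boundary conditions are
\begin{gather}
(p,B,S)=V_0\e=(p_0\e,B_0\e,S_0\e)\ \text{ for } x=0,\ y>0,\qquad U=U_0\h\ \text{ for } x=0,\ y<0,\label{bc1}\\
\omega=g_\pm'\ \text{ on } y=g_\pm(x),\qquad \omega\e=\omega\h=\gc',\quad p\e=p\h\ \text{ on } y=\gc(x).\label{bc2}
\end{gather}
By a \emph{flow} we mean $\gc\in C^1([0,L])$, $U\e\in C^1(\Omega\e)\cap C(\overline{\Omega\e})$ and $U\h\in C^1(\overline{\Omega\h})$ that satisfy \eqref{euler} in each region, together with \eqref{bc1}--\eqref{bc2}. A flow is a weak solution of \eqref{euler} in the whole nozzle. The problem posed in \cite{HKWX} is the following.

\smallskip
\noindent\textbf{Problem A.} Given $g_\pm$, $V_0\e$, $U_0\h$ and a function $\oee$ on $[g_-(L),g_+(L)]$, find a flow near $\ul U$ with $\omega\e(L,y)=\oee(y)$ for $\gc(L)<y<g_+(L)$.
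\smallskip

In \cite{HKWX} the exit slope is required to satisfy the corner condition
\begin{equation}\label{corner}
\oee(\gc(L))=\frac vu(L,\gc(L)).
\end{equation}
To turn \eqref{corner} into a condition on the data, we construct a flow that is free to violate it. Put
\[
\chi(y)=\int_y^{g_+(L)}\frac{1-\ul M\e(t)^2}{\gamma\ul p\,\ul M\e(t)^2}\,dt .
\]
For a piecewise constant background, $\chi$ is a positive multiple of $g_+(L)-y$.

\smallskip
\noindent\textbf{Problem B.} For the same data, find a flow near $\ul U$ and a number $s$ such that
\begin{equation}\label{exit}
\omega\e(L,y)=\oee(y)+s\chi(y)\qquad\text{for } \gc(L)<y<g_+(L).
\end{equation}

Some compatibility is needed at the other corners. The supersonic entrance is noncharacteristic, so $U_0\h$ and \eqref{euler} determine the value $\theta_1(y)$ of $(\partial_x+\omega\partial_y)\theta$ on it. We call the data \emph{compatible} if
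\begin{equation}\label{comp}
\begin{aligned}
&\theta=\arctan g_-',\quad \theta_1=(\arctan g_-')' &&\text{at } O_-,\\
&[p]=0,\quad [\partial_yp]+[\rho u^2]\,\theta_1=0 &&\text{at } O,\\
&\oee=g_+' &&\text{at } \Qe .
\end{aligned}
\end{equation}
Brackets denote jumps of the entrance data. The subsonic state at $O$ is the one with $(p,B,S)=V_0\e(0)$ and the direction of $U_0\h(0)$. These conditions are necessary for a flow that is continuous at $\Qe$ and piecewise $C^1$ up to $O$ and $O_-$. For the condition on $\partial_yp$, this follows from the third equation of \eqref{euler}, written as
\begin{equation}\label{normal}
\partial_yp=-\rho u^2(\partial_x+\omega\partial_y)\theta+\sin\theta\cos\theta\,(\partial_x+\omega\partial_y)p .
\end{equation}

We write $\|\cdot\|_n$ and $\|\cdot\|_{n,\alpha}$ for the $C^n$ and $C^{n,\alpha}$ norms on the domain of a function, and $[\cdot]_\alpha$ for the H\"older seminorm. In the subsonic region, with $\rI$ the distance to $\QI$, we put
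\[
\|f\|_{\mathcal H}=\sup\rI^{1-\alpha}|f|+\sup_{t>0}\,t\,[f]_{\alpha;\{\rI>t\}},\qquad
\|f\|^*_{1,\alpha}=\|f\|_{0,\alpha}+\|\nabla f\|_{\mathcal H}.
\]
Thus $\|\cdot\|^*_{1,\alpha}$ is a $C^{1,\alpha}$ norm with a weight at the single point $\QI$. The size of the data is
\[
\epsilon=\|V_0\e-\ul V\e\|_{1,\alpha}+\|U_0\h-\ul U\h\|_{1,\alpha}+\|\oee\|_{1,\alpha}+\|g_+-1\|_{2,\alpha}+\|g_-+1\|_{2,\alpha},
\]
where $\ul V\e=(\ul p,\ul B\e,\ul S\e)$. Finally, with $M_{\rm e}=\ul M\e(0)$ and $M_{\rm h}=\ul M\h(0)$, define
\begin{equation}\label{alphastar}
\beta=\frac{M_{\rm e}^2\sqrt{M_{\rm h}^2-1}}{M_{\rm h}^2\sqrt{1-M_{\rm e}^2}},\qquad
\lambda=\frac2\pi\arctan\beta,\qquad \alpha_*=\min\{\lambda,1-\lambda\}.
\end{equation}

\begin{theorem}[Main Theorem]\label{thm:main}
Let $\ul U$ be any background solution, let $L>0$, and let $0<\alpha<\alpha_*$. There are positive constants $\epsilon_0,\delta_0,C_0$, depending only on $\gamma,\ul U,L,\alpha$, such that the following holds for all compatible data with $\epsilon\le\epsilon_0$.

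{\rm(i)} Problem {\rm B} has a solution $(U,\gc,s)$ with
\begin{equation}\label{est}
\|U\e-\ul U\e\|^*_{1,\alpha}+\|U\h-\ul U\h\|_{1,\alpha}+\|\gc\|_{2,\alpha}+|s|\le C_0\epsilon .
\end{equation}

{\rm(ii)} It is the only solution of Problem {\rm B} with
\begin{equation}\label{class}
\|U\e-\ul U\e\|_{0,\alpha}+\|U\h-\ul U\h\|_{1}\le\delta_0 .
\end{equation}

{\rm(iii)} Problem {\rm A} has a solution in the class \eqref{class} if and only if the flow in {\rm(i)} satisfies \eqref{corner}, and this flow is then its unique solution in that class. Among the exit slopes $\oee+t\chi$, $t\in\mathbb R$, exactly one makes Problem {\rm A} solvable in the class \eqref{class}, namely the one with $t=s$.
\end{theorem}

\begin{theorem}\label{thm:sharp}
For every background solution, every $L>0$ and every $\alpha\in[\alpha_*,1)$, assertion {\rm(i)} of Theorem \ref{thm:main} is false for all choices of $\epsilon_0$ and $C_0$, even for $C^\infty$ data.
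\end{theorem}

\begin{remark}
The constraint in (iii) cannot be dropped, even under \eqref{old}. Take flat walls, unperturbed entrance data, and $\oee=t\chi$ with $t\ne0$ small. Then $(\ul U,0,-t)$ solves Problem B, so Problem A has no solution satisfying \eqref{class}. Thus \eqref{corner} has to be read as a genuine hypothesis on the data, in \cite{HKWX} as well as here.
\end{remark}

\begin{remark}
The assumptions $v_0\h(0)=0$ and $(V_0\e)'(0)=0$ of \cite{HKWX} are not needed. Our constants come from a compactness argument, and we make no claim about their behavior as $L\to\infty$.
\end{remark}

\section{Reformulation of Problem B}

\subsection{The problem in streamline coordinates}
We label streamlines by their height at the entrance rather than by mass flux, so that the new domain is fixed. Let $\ul y:[-d,H]\to[-1,1]$ be the inverse of $y\mapsto\int_0^y|1-\ul M^2|^{1/2}dt$, and put
\[
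y_0(\eta)=|g_\pm(0)|\,\ul y(\eta)\ \text{ for } \pm\eta\ge0,\qquad R\e=(0,L)\times(0,H),\qquad R\h=(0,L)\times(-d,0).
\]
The corners of these rectangles keep the names $O,\Pe,\Qe,\QI,O_-$. Background quantities become functions of $\eta$ through $\ul y$. The functions
\[
\kappa=\frac{|1-\ul M^2|^{1/2}}{\ul\rho\,\ul u^2},\qquad \tau=\frac{\kappa'}\kappa
\]
are smooth on each side of $\eta=0$. Since $\ul\rho\,\ul u^2=\gamma\ul p\,\ul M^2$, we have $\beta=\kappa(0^-)/\kappa(0^+)$. For $\eta\ge0$ put $\chi_0(\eta)=\int_\eta^H\kappa$. This equals $\chi(\ul y(\eta))$ when $g_+(L)=1$.

Consider a flow near $\ul U$. In each region its stream function is $C^1$ up to the boundary, has gradient $(-\rho v,\rho u)$, and is constant on the wall and on the interface. Let $y=Y(x,\eta)$ be its level curve through $(0,y_0(\eta))$. In the coordinates $(x,\eta)$, the quantities $B$ and $S$ are known functions of $\eta$, and
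\begin{equation}\label{Y}
\partial_xY=\omega,\qquad \partial_\eta Y=\frac j{\rho u},\qquad\text{where } j(\eta)=y_0'(\eta)\,(\rho u)(0,\eta).
\end{equation}
Equality of the mixed derivatives of $Y$ and the third equation of \eqref{euler} give
\begin{equation}\label{lag}
\partial_\eta\omega=j\,\partial_x\frac1{\rho u},\qquad \partial_\eta p=-j\,\partial_xv .
\end{equation}
Here $u=q\cos\theta$, $v=q\sin\theta$, and $\rho,q$ are smooth functions of $(p,B,S)$ with
\begin{equation}\label{thermo}
\partial_pq=-\frac1{\rho q},\qquad \partial_p\frac1{\rho q}=\frac{1-M^2}{\rho^2q^3}.
\end{equation}
The background value of $j$ is $\ul j=\ul\rho\,\ul u\,|1-\ul M^2|^{-1/2}$. On the subsonic exit, $Y$ equals
\begin{equation}\label{YL}
Y_L(\eta)=g_+(L)-\int_\eta^H\frac j{\rho u}(L,t)\,dt .
\end{equation}

Conversely, let $(\omega,p)$ solve \eqref{lag}, with $j$ as in \eqref{Y}. Suppose that $\omega,p$ are continuous across $\eta=0$ and that $\omega=g_\pm'$ on the walls. Then $Y=y_0+\int_0^x\omega\,dx$ satisfies \eqref{Y}, $Y(x,H)=g_+$ and $Y(x,-d)=g_-$. So $(x,\eta)\mapsto(x,Y)$ maps $R\e$ and $R\h$ diffeomorphically onto $\Omega\e$ and $\Omega\h$, with $\gc=Y(\cdot,0)$. The function $\int_0^\eta j$ is a stream function, which gives conservation of mass. The second equation of \eqref{lag} and the transport of $B$ and $S$ give the rest of \eqref{euler}.

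\subsection{The equations in the subsonic region $R\e$}
Put
\[
\Pi=\kappa\,(p-\ul p),\qquad F=\omega-i\Pi,\qquad \zeta=x+i\eta,\qquad \D=\partial_x+i\partial_\eta .
\]
Then \eqref{lag} is equivalent to
\begin{equation}\label{sub}
\D F-\tau\Pi=\partial_xG\e,\qquad
G\e=\omega-\kappa jv+i\Big(\frac j{\rho u}-\frac j{(\rho u)|_{F=0}}-\Pi\Big).
\end{equation}
In this region $j$ depends on the trace $F(0,\cdot)$.

\subsection{The equations in the supersonic region $R\h$}
Here $j\in C^{1,\alpha}$ is known from the data. With $\Lambda(p,\eta)=\sqrt{M^2-1}/(\rho q^2)$, the system \eqref{lag} reads
\[
\partial_\eta\theta=\frac j{\rho q}\Big(\sin\theta\,\partial_x\theta-\frac{M^2-1}{\rho q^2}\cos\theta\,\partial_xp\Big),\qquad
\partial_\eta p=\frac j{\rho q}\big(\sin\theta\,\partial_xp-\rho q^2\cos\theta\,\partial_x\theta\big).
\]
Define
\[
\Theta(p,\eta)=\int_{\ul p}^p\Lambda(t,\eta)\,dt,\qquad z_\pm=\theta\pm\Theta,\qquad
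k_\pm(z)=\frac j{\rho q}\big(\sqrt{M^2-1}\cos\theta\mp\sin\theta\big).
\]
The pair $z=(z_+,z_-)$ determines $(\theta,p)$, and $k_\pm=1$ at the background. Adding $\pm\Lambda$ times the second equation to the first gives the equivalent system
\begin{equation}\label{sup}
(\partial_\eta\pm k_\pm\partial_x)z_\pm-\frac\tau2(z_\pm-z_\mp)=\pm G\h,\qquad G\h=\Theta_\eta-\tau\Theta ,
\end{equation}
where $\Theta_\eta$ is taken at fixed $p$. The wave $z_+$ travels toward the interface, and $z_-$ away from it.

\subsection{The boundary value problem for $(F,z,s)$}
For given functions $k=(k_+,k_-)$, unknowns $W=(F,z,s)$ and data $\dd=(f,f_\pm,a_1,\dots,a_4,b_0,b_1,b_2)$, let $\mathcal L_kW=\dd$ denote the linear problem
\begin{equation}\label{LP}
\left\{\begin{aligned}
&\D F-\tau\Pi=f &&\text{in } R\e,\\
&\Pi|_{x=0}=a_1,\quad \omega|_{\eta=H}=a_2,\quad \omega|_{x=L}-s\chi_0=a_3,\\
&(\partial_\eta\pm k_\pm\partial_x)z_\pm-\tfrac\tau2(z_\pm-z_\mp)=f_\pm &&\text{in } R\h,\\
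&z|_{x=0}=b_0,\quad (z_++z_-)|_{\eta=-d}=b_2,\\
&\omega+\beta\Pi-z_+=a_4,\quad z_--\omega+\beta\Pi=b_1 &&\text{on } \eta=0 .
\end{aligned}\right.
\end{equation}
By the preceding subsections, Problem B is equivalent to
\begin{equation}\label{NP}
\mathcal L_{k(z)}W=\mathcal N(W),
\end{equation}
where $\mathcal N(W)$ has the entries
\begin{gather*}
f=\partial_xG\e,\qquad f_\pm=\pm G\h,\qquad a_1=\kappa\,(p_0\e(y_0)-\ul p),\qquad a_2=g_+',\\
a_3=\oee(Y_L)+s\,(\chi(Y_L)-\chi_0),\qquad b_0=z_0,\qquad b_2=2\arctan g_-',\\
a_4=\omega+\beta\Pi-\theta-\Theta(p,0^-),\qquad b_1=\theta-\Theta(p,0^-)-\omega+\beta\Pi .
\end{gather*}
Here $z_0$ is computed from $U_0\h$. In the last line, $\theta$ and $p$ are computed from $F(x,0)$.

We use two levels of regularity. For a distribution $f$ on $R\e$, let $\|f\|_{-1}$ be the infimum of $\sup\rI^{1-\alpha}|f_0|+\|G\|_{0,\alpha}$ over all decompositions $f=f_0+\partial_xG$. Writing $a,b$ for the lists of boundary data, put
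\begin{align*}
\|W\|_{(0)}&=\|F\|_{0,\alpha}+\|z\|_{0,\alpha}+|s|,&
\|\dd\|_{(0)}&=\|f\|_{-1}+\|f_\pm\|_{0,\alpha}+\|(a,b)\|_{0,\alpha},\\
\|W\|_{(1)}&=\|F\|^*_{1,\alpha}+\|z\|_{1,\alpha}+|s|,&
\|\dd\|_{(1)}&=\|f\|_{\mathcal H}+\|(f_\pm,\partial_xf_\pm)\|_{0,\alpha}+\|(a,b)\|_{1,\alpha}.
\end{align*}
Call a function \emph{$n$-flat} if its derivatives of order at most $n$ vanish at those of $O,O_-$ that lie in the closure of its domain. For $n=0,1$ we define two spaces.
\begin{itemize}
\item $\X_n$ consists of all $W$ with $\|W\|_{(n)}<\infty$ such that $F$ and $z$ are $n$-flat.
\item $\Y_n$ consists of all $\dd$ with $\|\dd\|_{(n)}<\infty$ such that $a_2(\Qe)=a_3(\Qe)$, the boundary data are $n$-flat, and, if $n=1$, the functions $f,f_\pm$ are $0$-flat.
\end{itemize}
At level $0$, the equation for $F$ is understood in the sense of distributions, and those for $z_\pm$ after integration along characteristics.

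\section{The Linear Problems in $R\e$ and in $R\h$}

\subsection{Estimates in the subsonic region}
We consider
\begin{equation}\label{E}
\D F=f,\qquad \Pi|_{x=0}=a_1,\quad \omega|_{\eta=H}=a_2,\quad \omega|_{x=L}=a_3+s\chi_0,\quad (\omega+\beta\Pi)|_{\eta=0}=a_4 .
\end{equation}
Near a corner $\zeta_0$, let $r=|\zeta-\zeta_0|$, and let $\vartheta\in[-\frac\pi4,\frac\pi4]$ be the angle measured from the bisector. Since $\beta=\tan(\lambda\pi/2)$, a nonzero complex multiple of a real power $(\zeta-\zeta_0)^m$ satisfies the two adjacent homogeneous boundary conditions exactly when $m\in\mu+2\mathbb Z$, where
\begin{equation}\label{mu}
\mu=\lambda-1\ \text{ at } O,\qquad \mu=-\lambda\ \text{ at }\Pe,\qquad \mu=0\ \text{ at }\Qe,\qquad \mu=-1\ \text{ at }\QI .
\end{equation}

We use two classical facts \cite{Mus,Vek}, valid for $0<\alpha<1$.
\begin{itemize}
\item[(F1)] Convolution with $1/(2\pi\zeta)$ is a right inverse of $\D$, and maps compactly supported $C^{0,\alpha}$ functions boundedly into $C^{1,\alpha}_{\rm loc}$.
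\item[(F2)] (Privalov's theorem.) Let $\Psi$ be holomorphic in a half-disc centered at $0$, with $\im\Psi$ bounded and continuous up to the diameter. For $n=0,1$, the $C^{n,\alpha}$ norm of $\Psi-\Psi(0)$ on a smaller half-disc is bounded by a constant times the sum of $\sup|\im\Psi|$ and the $C^{n,\alpha}$ norm of $\im\Psi$ on the diameter.
\end{itemize}
The convolution in (F1) also maps functions on $R\e$ bounded by $\rI^{\alpha-1}$ into $C^{0,\alpha}$. This follows by dyadic summation, because the integral of $\rI^{\alpha-1}$ over any disc of radius $t$ is $O(t^{1+\alpha})$. Hence $\D F=f$ has a particular solution with $\|F\|_{0,\alpha}\le C\|f\|_{-1}$.

\begin{lemma}\label{lem:reg}
Let $0<\alpha<1$, and let $F\in C(\overline{R\e})$ solve \eqref{E}.

{\rm(i)} We have $\|F\|_{0,\alpha}\le C(\|F\|_0+|s|+\|f\|_{-1}+\|a\|_{0,\alpha})$.

{\rm(ii)} Let $\zeta_0\in\overline{R\e}\setminus\{\QI\}$. Assume $\alpha<\lambda$ if $\zeta_0=O$, and $\alpha<1-\lambda$ if $\zeta_0=\Pe$. For small discs $D'\Subset D$ centered at $\zeta_0$,
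\[
\|F\|_{1,\alpha;D'}\le C(\|F\|_{0;D}+|s|+\|f\|_{0,\alpha;D}+\|a\|_{1,\alpha;D}).
\]

{\rm(iii)} If $\alpha<\alpha_*$, then $\|F\|^*_{1,\alpha}\le C(\|F\|_0+|s|+\|f\|_{\mathcal H}+\|a\|_{1,\alpha})$.
\end{lemma}

\begin{proof}
We prove (i) with $n=0$ and (ii) with $n=1$ together. Let $N$ denote the right-hand side. After subtracting a particular solution and absorbing $s\chi_0$ into $a_3$, we may assume that $F$ is holomorphic and $s=0$. Away from the corners the claim follows from Cauchy's estimates and (F2).

Let $\zeta_0$ be a corner and $\sigma=n+\alpha$. By \eqref{mu} and the assumptions, $0<\sigma-\mu<2$. Subtract $F(\zeta_0)$ from $F$. If $n=1$, subtract also the multiple of $\zeta-\zeta_0$ that matches the first derivatives of the two boundary data. It exists because $1\notin\mu+2\mathbb Z$. The boundary data are now $O(Nr^\sigma)$.

Let $Z_0$ be a homogeneous solution of degree $\mu$, and put $\Psi=F/Z_0$. Since $\mu\le0$, the function $\Psi$ is continuous and vanishes at $\zeta_0$. On the two sides, $\im\Psi$ is a constant multiple of $r^{-\mu}$ times the boundary datum. The positive harmonic barrier $r^{\sigma-\mu}\cos((\sigma-\mu)\vartheta)$ gives $|\im\Psi|\le CNr^{\sigma-\mu}$. By (F2) and scaling, the oscillation of $\Psi$ on $\{t\le r\le2t\}$ is at most $CNt^{\sigma-\mu}$. Summing over dyadic $t$, we get $|\Psi|\le CNr^{\sigma-\mu}$, that is, $|F|\le CNr^\sigma$. A second application of (F2) gives $|\nabla^nF|\le CNt^\alpha$ and $[\nabla^nF]_\alpha\le CN$ on $\{t\le r\le2t\}$. These bounds imply the $C^{n,\alpha}$ estimate up to $\zeta_0$.

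For (iii), it remains to consider $\QI$. By (i), $|F-F(\QI)|\le CN\rI^\alpha$. Apply the rescaled form of (ii) to $F-F(\QI)$ on the sets $\{t\le\rI\le2t\}$. This gives $|\nabla F|\le CNt^{\alpha-1}$ and $[\nabla F]_\alpha\le CN/t$ there.
\end{proof}

\begin{lemma}\label{lem:ell}
Let $0<\alpha<\alpha_*$, $\|f\|_{-1}+\|a\|_{0,\alpha}<\infty$ and $a_2(\Qe)=a_3(\Qe)$. Then \eqref{E} has a unique solution $(F,s)\in C(\overline{R\e})\times\mathbb R$, and
\[
\|F\|_{0,\alpha}+|s|\le C(\|f\|_{-1}+\|a\|_{0,\alpha}),\qquad
\|F\|^*_{1,\alpha}\le C(\|f\|_{\mathcal H}+\|a\|_{1,\alpha}).
\]
\end{lemma}

\begin{proof}
Let $Z$ be a holomorphic function without zeros in $R\e$ whose argument is the bounded harmonic function equal to $0$ on the left side, to $(1-\lambda)\pi/2$ on the bottom, and to $\pi/2$ on the right side and the top. By reflection, near each corner $Z$ is $(\zeta-\zeta_0)^m$ times a nonvanishing holomorphic function, where
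\[
m=\lambda-1,\ -\lambda,\ 0,\ 1\qquad\text{at } O,\ \Pe,\ \Qe,\ \QI,\ \text{respectively}.
\]
The function $Z$ satisfies the four homogeneous boundary conditions. So the boundary conditions in \eqref{E} prescribe $\im(F/Z)$.

\emph{Step 1. Uniqueness.} Let $f=0$, $a=0$ and, without loss of generality, $s\ge0$. The function $\Psi=F/Z$ is continuous except at $\QI$, where it is $O(r^{-1})$, and it vanishes at $O$ and $\Pe$. We have $\im\Psi=-s\chi_0/|Z|\le0$ on the right side, and $\im\Psi=0$ on the other sides. The maximum principle, with the barrier $r^{-3/2}\cos(3\vartheta/2)$ at $\QI$, gives $\im\Psi\le0$. If $\im\Psi\not\equiv0$, Hopf's lemma gives $\partial_x\re\Psi=\partial_\eta\im\Psi<0$ along the bottom. This contradicts $\Psi(O)=\Psi(\Pe)$. Hence $\Psi=0$ and $s=0$.

\emph{Step 2. Existence.} We may assume $f=0$. First consider the problem with $s=0$. The data determine the value of $F$ at $O,\Pe,\QI$ and the value of $\omega$ at $\Qe$. Subtract the cubic polynomial in $\zeta$ that takes these values, with $\Pi=0$ at $\Qe$. The boundary data become $O(r^\alpha)$ at each corner, so the prescribed values of $\im(F/Z)$ are $O(r^{\alpha-m})$.

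Since $|\alpha-m|<2$, the barriers $r^{\alpha-m}\cos((\alpha-m)\vartheta)$ give a unique harmonic function with these boundary values and the same bounds. Write it as $\im\Psi$ with $\Psi$ holomorphic. The dyadic argument of Lemma \ref{lem:reg} shows that $\Psi=O(r^{\alpha-1})$ at $\QI$, and that $\Psi=\Psi(\zeta_0)+O(r^{\alpha-m})$, with $\Psi(\zeta_0)$ real, at the other corners. Normalize $\Psi(O)=0$ and put $\ell(a)=\Psi(\Pe)$. This is a real linear functional of the data. If $\ell(a)=0$, then $Z\Psi$ is continuous, and we have a solution with $s=0$.

Let $a_\chi=(0,0,\chi_0,0)$. By Step 1, $\ell(a_\chi)\ne0$. For general $a$, choose $s$ with $\ell(a+sa_\chi)=0$. This gives a solution of \eqref{E}.

\emph{Step 3. Estimates.} If $\|F\|_0+|s|$ were not bounded by $C(\|f\|_{-1}+\|a\|_{0,\alpha})$, then Lemma \ref{lem:reg}(i) and the Arzel\`a--Ascoli theorem would produce a nonzero solution with zero data. Both estimates now follow from Lemma \ref{lem:reg}.
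\end{proof}

\subsection{Estimates in the supersonic region}
For a large parameter $\nu$ we consider the damped problem
\begin{equation}\label{Hyp}
\begin{gathered}
\big(\partial_\eta\pm k_\pm(\partial_x+\nu)\big)z_\pm-\tfrac\tau2(z_\pm-z_\mp)=f_\pm\quad\text{in } R\h,\\
z|_{x=0}=b_0,\qquad z_-|_{\eta=0}=b_1,\qquad (z_++z_-)|_{\eta=-d}=b_2 .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:hyp}
Let $n\in\{0,1\}$, and let $\nu$ be sufficiently large. Assume $\|k_\pm-1\|_1\le1/\nu$ if $n=0$, and $\|k_\pm-1\|_{1,\alpha}\le1/\nu$ if $n=1$. Let $f_\pm,b$ be as in the definition of $\Y_n$. Then \eqref{Hyp} has a unique continuous solution. It is $n$-flat, and
\[
\|z\|_{n,\alpha}\le C_\nu\big(\|(f_\pm,\partial_x^nf_\pm)\|_{0,\alpha}+\|b\|_{n,\alpha}\big).
\]
If $b_1$ is the only nonzero datum, then
\begin{equation}\label{small}
\|z_+(\cdot,0)\|_{n,\alpha}\le C\nu^{\alpha-1}\|b_1\|_{n,\alpha}.
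\end{equation}
The constants do not depend on $k$, and $C$ does not depend on $\nu$.
\end{lemma}

\begin{proof}
\emph{Step 1. One transport equation.} Put $|w|_\nu=[w]_\alpha+\nu^\alpha\|w\|_0$, and consider
\[
(\partial_x\pm k_\pm^{-1}\partial_\eta+\nu)w=\varphi .
\]
The inflow boundary $\Gamma$ consists of the side $x=0$ together with $\eta=-d$ for the upper sign, or $\eta=0$ for the lower sign. Let $\Phi_t$ be the backward characteristic flow, and let $T(X)$ be the time at which $\Phi_t(X)$ reaches $\Gamma$, at the point $X_0(X)$. The characteristics are uniformly transversal to both parts of $\Gamma$, so $\Phi_t$, $T$ and $X_0$ are uniformly Lipschitz. We have
\begin{equation}\label{char}
w(X)=e^{-\nu T(X)}w(X_0(X))+\int_0^{T(X)}e^{-\nu t}\varphi(\Phi_t(X))\,dt .
\end{equation}
Now $|e^{-\nu t}-e^{-\nu t'}|\le e^{-\nu\min(t,t')}\nu^\alpha|t-t'|^\alpha$. Hence the first term in \eqref{char} has $|\cdot|_\nu$-norm at most $C|w|_{\nu;\Gamma}$, and the second at most $C\nu^{-1}|\varphi|_\nu$.

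\emph{Step 2. The case $n=0$.} Divide the equations by $\pm k_\pm$ and regard the terms containing $\tau$ as sources. Their norm is at most $C|z|_\nu$. Given the sources, solve first for $z_-$, and then for $z_+$ with $z_+=b_2-z_-$ on $\eta=-d$. The inflow data are continuous at the corners because $b$ is $0$-flat. By Step 1, for large $\nu$ this iteration is a contraction in $|\cdot|_\nu$, and also in $\|\cdot\|_0$. This gives existence, uniqueness, and $|z|_\nu\le C(|b|_\nu+|f_\pm|_\nu)$.

Suppose that only $b_1$ is nonzero, and apply \eqref{char} to $z_+$ on $\eta=0$. Either $X_0$ lies on $x=0$, where $z_+=0$, or $T\ge d/2$. So $T$ may be replaced by $\max(T,d/2)$ in the first term. Therefore
\[
|z_+(\cdot,0)|_\nu\le C(e^{-\nu d/2}+\nu^{-1})|z|_\nu\le C\nu^{\alpha-1}\|b_1\|_{0,\alpha}.
\]

\emph{Step 3. The case $n=1$.} We seek $z=b_0+\int_0^xw\,dx$, where $w$ solves
\begin{equation}\label{diff}
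\partial_\eta w_\pm\pm\partial_x\big(k_\pm(w_\pm+\nu z_\pm)\big)-\tfrac\tau2(w_\pm-w_\mp)=\partial_xf_\pm .
\end{equation}
The boundary data for $w$ are $b_1'$ and $b_2'$. Its values at $x=0$ are obtained by solving the equations in \eqref{Hyp} for $\partial_xz$. All these data are $C^{0,\alpha}$ and $0$-flat.

The system \eqref{diff} has the form \eqref{Hyp}, with the additional terms $\pm\partial_xk_\pm\,(w_\pm+\nu z_\pm)$. Since $\|\partial_xk_\pm\|_{0,\alpha}\le1/\nu$, their part linear in $w$ has norm at most $C|w|_\nu$. So Step 2 applies to $w$. Integrating \eqref{diff} in $x$ shows that $z$ solves \eqref{Hyp}, and this equation then bounds $\partial_\eta z$ in $C^{0,\alpha}$. The assertions for $z$ follow from those for $w$.
\end{proof}

\section{Solvability of the Coupled Linear Problem}

In this section and the next, $0<\alpha<\alpha_*$. The following lemma takes the place of the restriction \eqref{old}. We write $\mathcal L_1$ for $\mathcal L_k$ with $k_\pm\equiv1$.

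\begin{lemma}\label{lem:kernel}
For every $L>0$, if $W\in\X_1$ and $\mathcal L_1W=0$, then $W=0$.
\end{lemma}

\begin{proof}
Extend $\omega$ evenly and $\Pi$ oddly across $x=0$. The equation $\D F=\tau\Pi$ is preserved, and $\QI$ becomes a flat boundary point. By (F1) and (F2), $F\in C^1(\overline{R\e})$.

In $R\h$ put $\omega=(z_++z_-)/2$ and $\Pi=(z_+-z_-)/2$. In both rectangles put $\dot p=\Pi/\kappa$. Since $\beta=\kappa(0^-)/\kappa(0^+)$, the functions $\omega$ and $\dot p$ are continuous across $\eta=0$. With $\varsigma=\operatorname{sgn}\eta$, they satisfy
\begin{equation}\label{mixed}
\partial_\eta\omega=\varsigma\kappa\,\partial_x\dot p,\qquad \partial_\eta\dot p=-\kappa^{-1}\partial_x\omega
\qquad\text{in }(0,L)\times(-d,H),
\end{equation}
and $\omega=0$ on $\eta=-d$ and $\eta=H$.

The pair $(A,E)=(\partial_x\omega,\partial_x\dot p)$ is continuous on the closure of this rectangle. It solves \eqref{mixed} in the sense of distributions, and $A=0$ on both walls. The same is true of
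\[
A^\sharp(x,\eta)=A(x,\eta)+A(L-x,\eta),\qquad E^\sharp(x,\eta)=E(x,\eta)-E(L-x,\eta).
\]
Define
\[
J(x)=\int_{-d}^H\big(\varsigma\kappa\,EE^\sharp-\kappa^{-1}AA^\sharp\big)\,d\eta .
\]
Mollification in $x$ turns both pairs into Lipschitz solutions of \eqref{mixed} with the same wall conditions. For these,
\[
J'(x)=\int_{-d}^H\partial_\eta\big(AE^\sharp+EA^\sharp\big)\,d\eta=0 .
\]
Passing to the limit, we find that $J$ is constant on $[0,L]$.

At $x=L/2$ we have $E^\sharp=0$ and $A^\sharp=2A$, so
\[
J(L/2)=-2\int_{-d}^H\kappa^{-1}A(L/2,\eta)^2\,d\eta\le0 .
\]
At $x=0$ we have $\dot p=0$ for all $\eta$, and $\omega=0$ for $\eta\le0$. By \eqref{mixed}, $A(0,\eta)=0$ for all $\eta$, and $E(0,\eta)=0$ for $\eta<0$. On the subsonic exit, $\kappa E=\partial_\eta\omega=s\chi_0'=-s\kappa$, so $E(L,\eta)=-s$ for $\eta>0$. Therefore
\[
J(0)=\int_0^H\kappa E(0,\eta)^2\,d\eta+s\int_0^H\kappa E(0,\eta)\,d\eta .
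\]
The last integral equals $\omega(\QI)-\omega(O)=0$. Since $J(0)=J(L/2)\le0$, we conclude that $E(0,\cdot)=0$. Hence $\omega(0,\cdot)=0$, and $F$ vanishes on the whole side $x=0$.

To finish we use Carleman's similarity principle. The function $\D F/F$, set equal to $0$ where $F=0$, is bounded by $|\tau|$. If $\psi$ is its convolution with $1/(2\pi\zeta)$, then $\psi$ is continuous and $e^{-\psi}F$ is holomorphic in $R\e$. This function vanishes on a side, so $F=0$. Then $s=0$. Finally $z=0$, by the uniqueness in Lemma \ref{lem:hyp} applied to $e^{-\nu x}z$.
\end{proof}

\begin{proposition}\label{prop:lin}
There are $\delta_1,C>0$ with the following properties.

{\rm(i)} If $\|k_\pm-1\|_1\le\delta_1$ and $\dd\in\Y_0$, then $\mathcal L_kW=\dd$ has a unique solution $W\in\X_0$, and $\|W\|_{(0)}\le C\|\dd\|_{(0)}$.

{\rm(ii)} If moreover $\|k_\pm-1\|_{1,\alpha}\le\delta_1$ and $\dd\in\Y_1$, then $W\in\X_1$ and $\|W\|_{(1)}\le C\|\dd\|_{(1)}$.
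\end{proposition}

\begin{proof}
Multiply $F$, $z$ and the data by $e^{-\nu x}$, and $s$ by $e^{-\nu L}$. This is an isomorphism of each of the spaces $\X_n,\Y_n$. Keeping the same letters, we obtain the problem
\begin{equation}\label{M}
\mathcal M_kW=\dd+KW,\qquad KW=(\tau\Pi-\nu F,0,\dots,0).
\end{equation}
Here $\mathcal M_k$ has the interior operators of \eqref{E} and \eqref{Hyp}, and the boundary operators of \eqref{LP}.

\emph{Step 1. Inversion of $\mathcal M_k$.} Let $\dd\in\Y_n$, and let $h\in C^{n,\alpha}([0,L])$ be $n$-flat. Solve \eqref{E} with $a_4+h$ in place of $a_4$. The solution $F$ is $n$-flat. Indeed, $\Pi=\omega+\beta\Pi=0$ at $O$. If $n=1$, we also have at $O$
\[
\partial_\eta\Pi=0,\qquad \partial_x\omega+\partial_\eta\Pi=0,\qquad \partial_x\omega+\beta\partial_x\Pi=0,\qquad \partial_\eta\omega=\partial_x\Pi,
\]
so $\nabla F(O)=0$. Next solve \eqref{Hyp} with $b_1+(\omega-\beta\Pi)(\cdot,0)$ in place of $b_1$. Solutions of $\mathcal M_kW=\dd$ correspond to fixed points of the affine map $h\mapsto z_+(\cdot,0)$.

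Problem \eqref{E} does not contain $\nu$. So by Lemma \ref{lem:ell} and \eqref{small}, the linear part of this map has norm at most $C\nu^{\alpha-1}$. Fix $\nu$ so that this is at most $1/2$ for $n=0,1$, and take $\delta_1\le1/\nu$. Then $\mathcal M_k^{-1}:\Y_n\to\X_n$ exists and is bounded uniformly in $k$.

\emph{Step 2. The term $K$.} We have $\|KW\|_{(0)}\le C\|F\|_0$. Hence $\mathcal M_k^{-1}K$ is compact on $\X_0$, and solutions of \eqref{M} satisfy
\begin{equation}\label{apriori}
\|W\|_{(0)}\le C(\|\dd\|_{(0)}+\|F\|_0).
\end{equation}
Moreover, $K$ maps $\X_0$ boundedly into $\Y_1$. So under the assumptions of (ii), every solution $W\in\X_0$ lies in $\X_1$, and
\begin{equation}\label{boot}
\|W\|_{(1)}\le C(\|\dd\|_{(1)}+\|W\|_{(0)}).
\end{equation}

\emph{Step 3. The uniform estimate.} Suppose that the estimate in (i) fails for all $\delta_1$ and $C$. Then there are $k^l\to1$ in $C^1$ and solutions $W^l\in\X_0$ with $\|W^l\|_{(0)}=1$ and $\|\dd^l\|_{(0)}\to0$. A subsequence converges uniformly to some $W\in\X_0$, and $W\ne0$ by \eqref{apriori}. The limit solves \eqref{M} with $k=1$ and $\dd=0$. By Step 2 it lies in $\X_1$. After removing the weight, this contradicts Lemma \ref{lem:kernel}.

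So the estimate holds for small $\delta_1$, and it implies uniqueness. Existence follows from the Fredholm alternative for $I-\mathcal M_k^{-1}K$. Part (ii) follows from \eqref{boot}.
\end{proof}

\section{Existence and Uniqueness for the Nonlinear Problem}

\begin{lemma}\label{lem:N}
Let $\epsilon\le\delta$, with $\delta$ small. If $\|W\|_{(1)}\le\delta$, then
\begin{equation}\label{N1}
\|\mathcal N(W)\|_{(1)}\le C(\epsilon+\delta^2),\qquad \|k_\pm(z)-1\|_{1,\alpha}\le C\delta .
\end{equation}
If $\|W\|_{(0)},\|W'\|_{(0)}\le\delta$, then
\begin{equation}\label{N0}
\|\mathcal N(W)-\mathcal N(W')\|_{(0)}\le C\delta\|W-W'\|_{(0)},\qquad \|k(z)-k(z')\|_{0,\alpha}\le C\|z-z'\|_{0,\alpha}.
\end{equation}
If $\|z\|_1\le\delta$, then $\|k_\pm(z)-1\|_1\le C\delta$.
\end{lemma}

\begin{proof}
The functions $B-\ul B$ and $S-\ul S$, and also $j-\ul j$ in $R\h$, are $O(\epsilon)$ in $C^{1,\alpha}$. This gives the assertions on $k$. The entries $a_1,a_2,b_0,b_2$ do not depend on $W$ and are $O(\epsilon)$ in $C^{1,\alpha}$. In $R\e$,
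\[
\|j-\ul j\|_{0,\alpha}\le C\delta,\qquad \|j(F)-j(F')\|_{0,\alpha}\le C\|F-F'\|_{0,\alpha}.
\]

Each of $G\e,G\h,a_4,b_1$ has the form $\mathsf G(w,\mathsf j,\eta)$ with $\mathsf G$ smooth. Here $w$ is $F$ or $z$, and $\mathsf j(\eta)$ lists the deviations of $j,B,S,\partial_\eta B,\partial_\eta S$ from their background values. By the definitions, \eqref{thermo}, and the identity $\Lambda(\ul p,\eta)=\kappa$ at the background,
\[
\mathsf G(0,\mathsf j,\eta)=0,\qquad \partial_w\mathsf G(0,0,\eta)=0 .
\]
So the gradient of $\mathsf G$ in $(w,\mathsf j)$, evaluated on our functions, is $O(\delta)$ in $C^{0,\alpha}$. This gives \eqref{N0} for these entries. It also gives \eqref{N1}, because $\partial_x\mathsf G=\partial_w\mathsf G\,\partial_xw$ and $\|gf\|_{\mathcal H}\le C\|g\|_{0,\alpha}\|f\|_{\mathcal H}$.

Finally, \eqref{YL} gives $\|Y_L-\ul y\|_{1,\alpha}\le C\delta$ and $\|Y_L(F)-Y_L(F')\|_{1,\alpha}\le C\|F-F'\|_{0,\alpha}$. Since $\chi$ is smooth, $\chi(\ul y)-\chi_0$ is a constant of size $O(\epsilon)$, and $\|\oee\|_{1,\alpha}\le\epsilon$, both estimates follow for $a_3$.
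\end{proof}

\begin{lemma}\label{lem:jets}
For compatible data there is $W_*=(F_*,z_*,0)$, where $F_*,z_*$ are polynomials in $(x,\eta)$ of bounded degree with coefficients $O(\epsilon)$, such that
\[
\mathcal N(W)-\mathcal L_{k(z)}W_*\in\Y_1\qquad\text{for all small } W\in W_*+\X_1 .
\]
\end{lemma}

\begin{proof}
At $O$ and $O_-$, the datum $z_0$ gives $z$ and $\partial_\eta z$, and \eqref{sup} then gives $\partial_xz$. The two conditions of \eqref{NP} on $\eta=0$ and their $x$-derivatives give $F(O)$ and $\partial_xF(O)$. Equation \eqref{sub} then gives $\partial_\eta F(O)$. All these values are $O(\epsilon)$. Let $F_*,z_*$ interpolate them.

The remaining conditions at these corners are $\Pi=a_1$ at $O$ and $z_++z_-=b_2$ at $O_-$, together with their tangential derivatives. In view of \eqref{normal}, they are the first two lines of \eqref{comp}. So at $O$ and $O_-$, the function $W_*$ satisfies the differential equations in \eqref{NP}, and the boundary conditions to first order.

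These relations involve only the values and gradients of $F,z$ at $O$ and $O_-$, which $W$ shares with $W_*$. This proves the required flatness. At $\Qe$ we have $Y_L=g_+(L)$ and $\chi(Y_L)=\chi_0=0$, so $a_3=a_2$ by the last line of \eqref{comp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1. The iteration.} Let $\delta=C_1\epsilon$, with $C_1$ large, and
\[
\mathcal K=\{W\in W_*+\X_1:\ \|W\|_{(1)}\le\delta\}.
\]
This set is nonempty, and it is complete in the metric $\|\cdot\|_{(0)}$ by the Arzel\`a--Ascoli theorem. For $\hat W\in\mathcal K$, Lemma \ref{lem:jets} and Proposition \ref{prop:lin} give a unique $W=\mathcal J\hat W\in W_*+\X_1$ with
\[
\mathcal L_{k(\hat z)}W=\mathcal N(\hat W).
\]
By \eqref{N1}, $\|W\|_{(1)}\le C(\epsilon+\delta^2)$. This is at most $\delta$ if $C_1\ge2C$ and $\epsilon_0$ is small. So $\mathcal J$ maps $\mathcal K$ into itself.

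\emph{Step 2. Contraction.} If $W=\mathcal J\hat W$ and $W'=\mathcal J\hat W'$, then
\begin{equation}\label{difference}
\mathcal L_{k(\hat z')}(W-W')=\mathcal N(\hat W)-\mathcal N(\hat W')+\big(\mathcal L_{k(\hat z')}-\mathcal L_{k(\hat z)}\big)W .
\end{equation}
The only nonzero entries of the last term are $\pm(k_\pm(\hat z')-k_\pm(\hat z))\partial_xz_\pm$. The right-hand side lies in $\Y_0$. By \eqref{N0} and Proposition \ref{prop:lin}(i),
\begin{equation}\label{contr}
\|W-W'\|_{(0)}\le C\delta\|\hat W-\hat W'\|_{(0)} .
\end{equation}
For small $\epsilon_0$, the map $\mathcal J$ therefore has a fixed point $W$, which solves \eqref{NP}. By \eqref{Y}, $\|Y-\ul y\|_{1,\alpha}\le C\epsilon$ on each rectangle, and $\gc'=\omega(\cdot,0)$ is $O(\epsilon)$ in $C^{1,\alpha}([0,L])$. Returning to the variables $(x,y)$ as in Section 3.1, we obtain (i).

\emph{Step 3. Uniqueness.} Take $\epsilon_0$ small compared with $\delta_0$, and consider any solution of Problem B that satisfies \eqref{class}. By \eqref{exit}, its parameter $s'$ is $O(\delta_0)$. By Section 3, it gives a solution $W'$ of \eqref{NP} with $\|W'\|_{(0)}+\|z'\|_1\le C\delta_0$. The values of $F',z'$ at $O,O_-$ are fixed by the data, so $W-W'\in\X_0$.

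Identity \eqref{difference} holds with $\hat W=W$ and $\hat W'=W'$. The proof of \eqref{contr} uses only the above bounds on $W'$, together with $\|\partial_xz\|_{0,\alpha}\le C\epsilon$. Hence $\|W-W'\|_{(0)}\le C\delta_0\|W-W'\|_{(0)}$, and $W=W'$ if $\delta_0$ is small. This proves (ii).

\emph{Step 4. Problem {\rm A}.} A solution of Problem A with exit slope $\oee+t\chi$ is the same thing as a solution of Problem B with parameter $t$. By (i) and (ii), one exists in the class \eqref{class} if and only if $t=s$, and it is then unique. By \eqref{exit}, the flow in (i) satisfies
\[
\frac vu(L,\gc(L))-\oee(\gc(L))=s\,\chi(\gc(L)),\qquad \chi(\gc(L))>0 .
\]
So \eqref{corner} is equivalent to $s=0$. This proves (iii).
\end{proof}

\section{Optimality of the H\"older Exponent}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Suppose that assertion (i) of Theorem \ref{thm:main} holds for smooth data with some $\alpha\in[\alpha_*,1)$. Let $\zeta_0=O$ if $\lambda\le1/2$, and $\zeta_0=\Pe$ otherwise. By \eqref{mu}, there is a homogeneous solution $Z_1$ of degree $1+\alpha_*$ at $\zeta_0$, with $|Z_1|=r^{1+\alpha_*}$. Fix $r_0<\min\{L,H,d\}$. Let $\phi\in C_c^\infty(0,r_0)$ and $N=\|\phi\|_{1,\alpha_*}$. The constants below do not depend on $\phi$.

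\emph{Step 1. Linearization.} Take the background data with a single change: $p_0\e(\ul y)=\ul p+t\phi/\kappa$ if $\zeta_0=O$, and $\oee(\ul y)=t\phi$ if $\zeta_0=\Pe$. These data are smooth and compatible. For small $t>0$ we obtain solutions $W_t\in\X_0$ of \eqref{NP} with $\|W_t\|_{(1)}\le Ct\|\phi\|_{1,\alpha}$.

Along a sequence $t\to0$, the quotients $W_t/t$ converge uniformly to a solution $W\in\X_0$ of $\mathcal L_1W=\dd$. The only nonzero entry of $\dd$ is $a_1=\phi$ or $a_3=\phi$, respectively, and $\|F\|^*_{1,\alpha}\le C\|\phi\|_{1,\alpha}$. Let $\tilde F$ be $F$ minus its first order Taylor polynomial in $(x,\eta)$ at $\zeta_0$. Then
\begin{equation}\label{limsup}
\limsup_{r\to0}\,r^{-1-\alpha_*}|\tilde F|\le CN ,
\end{equation}
the left side being zero if $\alpha>\alpha_*$. Proposition \ref{prop:lin}, applied with a fixed exponent below $\alpha_*$, shows that $F,z$ are $1$-flat. It also bounds $|s|$, $\|z\|_1$, and the $C^1$ norm of $F$ away from $\QI$, by $CN$.

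\emph{Step 2. The incoming wave is more regular.} Extend $z$ by zero to $x<0$. The extension is $C^1$. Put $h_\pm=z_\pm(\cdot,0)$ and $D_\pm=\partial_\eta\pm\partial_x$. We have $D_\pm z_\pm=\frac\tau2(z_\pm-z_\mp)$ and $\partial_xz_\mp=\pm\frac12(D_\pm-D_\mp)z_\mp$. It follows that for
\[
w_\pm=\kappa^{-1/2}\big(\partial_xz_\pm\pm\tfrac\tau4z_\mp\big),
\]
the derivative $D_\pm w_\pm$ is a linear combination of $z_+,z_-$ with smooth coefficients. So is $w_++w_-$ on $\eta=-d$. Integrate along the characteristics from $(x-2d,0)$ to $(x-d,-d)$ and from there to $(x,0)$. We find that
\begin{equation}\label{delay}
h_+'(x)+h_-'(x-2d)\quad\text{has Lipschitz norm at most } CN \text{ on } [0,L].
\end{equation}

We claim that $\|h_+\|_{1,\alpha'}\le CN$ within distance $r_0$ of $\zeta_0$, for some $\alpha'>\alpha_*$. By \eqref{delay}, $h_+'$ is Lipschitz on $[0,\min(2d,L)]$. This settles the case $\zeta_0=O$. If $\zeta_0=\Pe$, choose $\alpha'\in(\alpha_*,\lambda)$. Suppose that the bound holds on $[0,l]$, with $2d\le l<L$. On $\eta=0$ we have $h_\pm=\omega\pm\beta\Pi$, so Lemma \ref{lem:reg}(ii) gives the same bound for $h_-$ on $[0,l-d]$. By \eqref{delay}, it then holds for $h_+$ on $[0,\min(l+d,L)]$. Finitely many such steps prove the claim.

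\emph{Step 3. An integral bound.} On $\{r<r_0\}$ we have $\D\tilde F=\tau\Pi-(\tau\Pi)(\zeta_0)=O(Nr)$. By Step 2 and the boundary conditions,
\[
\im\frac{\tilde F}{Z_1}=
\begin{cases}
O(Nr^{\alpha'-\alpha_*})&\text{on the horizontal side},\\
\pm r^{-1-\alpha_*}\phi(r)+O(Nr^{1-\alpha_*})&\text{on the vertical side}.
\end{cases}
\]
Apply Stokes' theorem to the form $(\tilde F/Z_1)\,d\zeta/(\zeta-\zeta_0)$ on the quarter annulus $\varrho<r<r_0$, take imaginary parts, and let $\varrho\to0$. On the sides, $d\zeta/(\zeta-\zeta_0)=dr/r$. The area integral, the outer arc and the $O$-terms above contribute $O(N)$. So does the inner arc, by \eqref{limsup}. Hence
\[
\Big|\int_0^{r_0}\phi(r)\,r^{-2-\alpha_*}\,dr\Big|\le C\|\phi\|_{1,\alpha_*}\qquad\text{for all }\phi\in C_c^\infty(0,r_0).
\]

This inequality is false. Let $\psi\in C_c^\infty([0,1))$ equal $1$ near $0$, and for small $\sigma>0$ take
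\[
\phi(r)=r^{1+\alpha_*}\big(\psi(r/r_0)-\psi(r/\sigma)\big).
\]
The right side stays bounded as $\sigma\to0$, while the left side equals $\log(r_0/\sigma)$.
\end{proof}

\end{document}
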